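\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\Ot}{\tilde{O}}
\newcommand{\caD}{\mathcal{D}}
\newcommand{\Tin}{T^{\mathsf{in}}}
\newcommand{\Tout}{T^{\mathsf{out}}}

\title{Subcubic Distance Sensitivity Oracles without Tie-Breaking}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A \emph{distance sensitivity oracle} (DSO) reports the distance between two vertices of a graph after one vertex or edge has failed. For edge weights in $\{1,\dots,M\}$, Ren [JCSS'22] proved that a DSO with $O(1)$ query time can be built in randomized time $\Ot(n^{2.7233}M)$ for directed graphs and $\Ot(n^{(3+\omega)/2}M)=\Ot(n^{2.6865}M)$ for undirected graphs. We give a short proof, which yields the smaller bound in both cases.

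The hard step in earlier proofs turns a slow oracle into a constant-time one by asking it $\Ot(n^2)$ queries. That step needs a consistent system of shortest paths, which takes a subcubic algorithm of its own to compute. We carry it out from \emph{arbitrary} shortest path trees, with three tables whose analysis rests on one exchange lemma.
\end{abstract}

\section{Introduction}

Let $G=(V,E)$ be a graph with $n$ vertices and $m$ edges. A \emph{distance sensitivity oracle} (DSO) for $G$ receives two vertices $u,v$ and a failed vertex or edge $f$, and returns the distance from $u$ to $v$ in $G-f$. It lets a network respond to a fault without recomputing its distances.

Demetrescu, Thorup, Chowdhury and Ramachandran~\cite{DTCR} achieved constant query time in $O(n^2\log n)$ space, and Bernstein and Karger~\cite{BK} achieved it with $\Ot(mn)$ preprocessing time. For small integer weights, matrix multiplication allows subcubic preprocessing. This was first done with superlinear query time by Weimann and Yuster~\cite{WY}, then with sublinear query time by Grandoni and Vassilevska Williams~\cite{GV}, and with polylogarithmic query time by Chechik and Cohen~\cite{CC}.

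For weights in $\{1,\dots,M\}$, Ren~\cite{Ren} obtained constant query time after $\Ot(n^{2.7233}M)$ preprocessing, or $\Ot(n^{(3+\omega)/2}M)$ if $G$ is undirected. Here $\omega<2.3728639$ is the matrix multiplication exponent~\cite{LeGall}. With heavier algebra, Gu and Ren~\cite{GR} reached $O(n^{2.5794}M)$, and Karczmarz and Sankowski~\cite{KS} reached $O(n^{2.529})$ for unweighted graphs. The simplest earlier proof of Ren's theorem that we know is the warm-up in \cite[Section~1.3]{GR}, which gives $\Ot(n^{(3+\omega)/2}M)$ for directed graphs too. It changes the treatment of short distances, but keeps Ren's reduction to constant query time and the tie-breaking that this reduction requires.

\subsection{Our Results}

We give a simpler proof of the following theorem, which contains both bounds of~\cite{Ren}. An event holds \emph{w.h.p.} if its probability is at least $1-n^{-c}$, for a constant $c$ of our choice.

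\begin{theorem}\label{thm:main}
For a directed or undirected graph with edge weights in $\{1,\dots,M\}$, a DSO with $O(1)$ query time and $\Ot(n^2)$ size can be built in $\Ot(n^{(3+\omega)/2}M)=\Ot(n^{2.6865}M)$ time. The construction is randomized, and w.h.p.\ the oracle answers all queries correctly.
\end{theorem}

As in~\cite{Ren}, a DSO is \emph{$r$-truncated} if it returns the minimum of $r$ and the true answer. Our contribution is a short proof of the next statement, in which the trees need not agree with one another in any way.

\begin{theorem}\label{thm:fast}
Let $G$ be a directed graph with positive edge weights, and let $r>0$. Suppose we are given the distances in $G$, an arbitrary outgoing and an arbitrary incoming shortest path tree at every vertex, and an $r$-truncated DSO $\caD$ for edge failures. With $O(n^2\log^3 n)$ queries to $\caD$ and $O(n^2\log^3 n)$ further time, we can deterministically build an $r$-truncated DSO for edge failures with $O(1)$ query time and $O(n^2\log^2 n)$ size.
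\end{theorem}

The outline of the proof is inherited. Alternately raising the threshold $r$ and reducing the query time is Ren's idea, and the raising step uses Zwick's bridging sets~\cite{Zwick}. The algebraic starting oracle is that of Gu and Ren, after \cite{Sankowski,BS}; we derive it by counting walks, which avoids determinants. The three-term query formula, which goes back to~\cite{DTCR}, and the halving search for its third term are taken from Bernstein and Karger. What changes is the choice of the stored values and the proof that they suffice.

\subsection{Why Ties Do Not Matter}

The reduction in~\cite{Ren} needs one shortest path for each pair of vertices, chosen so that subpaths of chosen paths are chosen too. Perturbing the weights would make them too large for matrix multiplication. Ren therefore proves that a tie-breaking rule from~\cite{DI} is consistent, and computes its paths by extending the bottleneck shortest path algorithm of Duan and Pettie~\cite{DP}. Gu and Ren \cite[Section~5]{GR} design a different algorithm for this task. The deterministic form of the reduction used by Bil\`o et al.~\cite{Bilo} also takes unique paths as input. The conference version~\cite{RenESA} does without them, but makes $\Ot(Mn^2)$ queries and so loses a factor of $M$ in the theorem.

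We use the fact that an edge whose failure increases the distance from $u$ to $v$ lies on \emph{every} shortest path from $u$ to $v$. The outgoing tree of $u$ and the incoming tree of $v$ may contain different paths from $u$ to $v$, but the edges that matter occur on both, in the same order. So each tree can be processed separately, by marking a sparse residue class of depths at every scale. (Such marking is a standard device; compare the modulo-layer hitting sets of~\cite{HT}.)

This removes the tie-breaking rule and the algorithm that computes it. It also removes the random priorities, key vertices, location tables and hashing of \cite[Section~3]{Ren}, and the separate query cases for failures at a key vertex or near an end of the path.

\subsection{Notation and Conventions}\label{sec:notation}

We write $\|uv\|$ for the distance from $u$ to $v$ in $G$, and $\|uv\diamond f\|$ for that in $G-f$. An edge $(a,b)$ has \emph{tail} $a$ and \emph{head} $b$. On a path through this edge, $a$ counts as before it and $b$ as after it. The input graph is simple, and a distance fits in a machine word. The notation $\Ot$ hides factors polylogarithmic in $n$. As is customary, we count $\Ot(n^\omega)$ ring operations for a product of $n\times n$ matrices.

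\paragraph{Directed edge failures suffice.}
If $G$ is undirected, replace each edge by two opposite arcs. For a query with source $u$ and failed edge $\{a,b\}$, where $\|ua\|\le\|ub\|$, it is enough to fail the arc $(a,b)$. Indeed, a path from $u$ that uses $(b,a)$ reaches $a$ at length more than $\|ua\|$. It can be shortened by substituting a shortest path to $a$, and that path does not use $(a,b)$.

To remove vertex failures, we use the usual splitting. Replace each vertex $x$ by an edge $(x^-,x^+)$ of weight $1$, and each edge $(a,b)$ of weight $w$ by an edge $(a^+,b^-)$ of weight $2w-1$. Paths from $u$ to $v$ correspond to paths from $u^+$ to $v^+$ of twice the length. Failing $x\notin\{u,v\}$ corresponds to failing $(x^-,x^+)$, and for $x\in\{u,v\}$ the answer is $\infty$. This at most doubles $n$ and $M$. From now on, $G$ is directed and all failures are edges.

\paragraph{Shortest path trees.}
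Besides textbook tools, we use only the following result, which concerns graphs without failures.

\begin{theorem}[Zwick~\cite{Zwick}]\label{thm:zwick}
Given a directed graph with weights in $\{1,\dots,M\}$, one can compute the following w.h.p.\ in $\Ot(n^2(nM)^{1/(4-\omega)})$ time: all distances and, for all $u\ne v$ with $\|uv\|<\infty$, either an edge that forms a shortest path from $u$ to $v$, or an internal vertex of some such path.
\end{theorem}

Since $1/(4-\omega)\le(\omega-1)/2\le1$ for $2\le\omega\le3$, this time is $\Ot(n^{(3+\omega)/2}M)$. Process the pairs by increasing distance. A pair $(u,v)$ with internal vertex $y$ inherits a first edge from $(u,y)$ and a last edge from $(y,v)$. As weights are positive, the last edges of the pairs $(u,\cdot)$ form an outgoing shortest path tree $\Tout(u)$, and the first edges of the pairs $(\cdot,v)$ form an incoming shortest path tree $\Tin(v)$.

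\section{Constructing a DSO in \texorpdfstring{$\Ot(n^{(3+\omega)/2}M)$}{Subcubic} Time}

We first derive Theorem~\ref{thm:main} from Theorem~\ref{thm:fast}, which is proved in Section~\ref{sec:fast}. We may assume $M\le n^2$.\footnote{Otherwise apply Theorem~\ref{thm:fast} with $r=nM$, answering each query by Dijkstra's algorithm. This takes $\Ot(n^4)\le\Ot(n^2M)$ time.} Let $C$ be a large constant, and put
\[
h=\lceil n^{(3-\omega)/2}\rceil,\qquad r_0=2hM.
\]

\subsection{Case I: Short Distances}

\begin{lemma}\label{lem:short}
In $\Ot(r_0n^\omega)$ time we can build an $r_0$-truncated DSO with query time $\Ot(r_0)$ that w.h.p.\ answers all queries correctly.
\end{lemma}

\begin{proof}
Let $\mathbb F$ be a prime field of size between $n^C$ and $2n^C$. For each edge $e=(a,b)$, of weight $w$, choose $z_e\in\mathbb F$ uniformly and independently, and set $A_{ab}=z_ex^w$. All other entries of the matrix $A$ are $0$. Let $W=\sum_{k\ge0}A^k$, a matrix of formal power series in $x$. Then $W_{uv}$ is the sum, over all walks from $u$ to $v$, of the product of the entries of $A$ along the walk. Since $x$ divides $A$,
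\[
W\equiv\prod_{k=0}^{\lceil\log_2r_0\rceil}\bigl(I+A^{2^k}\bigr)\pmod{x^{r_0}}.
\]
An arithmetic operation modulo $x^{r_0}$ takes $\Ot(r_0)$ time, so we can compute and store $W\bmod x^{r_0}$ in $\Ot(r_0n^\omega)$ time.

Consider a query $(u,v,f)$ with $f=(a,b)$. Define $W'$ like $W$, but using only walks that avoid $f$. Cutting a walk at its first use of $f$ gives
\[
W_{uv}=W'_{uv}+W'_{ua}A_{ab}W_{bv}.
\]
With $a$ in place of $v$, this says $W_{ua}=W'_{ua}(1+A_{ab}W_{ba})$. Eliminating $W'_{ua}$ yields the Sherman--Morrison identity
\begin{equation}\label{eq:walks}
(1+A_{ab}W_{ba})\,W'_{uv}=(1+A_{ab}W_{ba})\,W_{uv}-W_{ua}A_{ab}W_{bv}.
\end{equation}
We evaluate the right side modulo $x^{r_0}$ in $\Ot(r_0)$ time. We return its lowest exponent, or $r_0$ if it is zero.

The factor $1+A_{ab}W_{ba}$ has constant term $1$, so both sides of \eqref{eq:walks} have the same lowest exponent as $W'_{uv}$. Let $d=\|uv\diamond f\|$. The series $W'_{uv}$ has no term of degree below $d$. If $d$ is finite, the coefficient of $x^d$ is a polynomial in the $z_e$ with one monomial for each shortest path from $u$ to $v$ in $G-f$. These monomials are distinct and have degree less than $n$. By the Schwartz--Zippel lemma~\cite{Schwartz,Zippel}, the coefficient vanishes with probability at most $n/|\mathbb F|\le n^{1-C}$. A union bound over the at most $n^4$ queries finishes the proof.
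\end{proof}

\subsection{Case II: Long Distances}

\begin{lemma}\label{lem:long}
Let $r\ge r_0$ be an integer, and let $\caD$ be an $r$-truncated DSO with $O(1)$ query time. In $\Ot(n)$ further time we can build a $\lfloor3r/2\rfloor$-truncated DSO that w.h.p.\ has query time $\Ot(n/h)$ and answers all queries correctly.
\end{lemma}

\begin{proof}
Put each vertex in a set $H$ independently with probability $\min\{1,(C\ln n)/h\}$. By a Chernoff bound, $|H|=\Ot(n/h)$ w.h.p. Read the output $r$ of $\caD$ as $\infty$, and answer the query $(u,v,f)$ by
\[
\min\Bigl\{\lfloor3r/2\rfloor,\ \min_{y\in H\cup\{u\}}\bigl(\caD(u,y,f)+\caD(y,v,f)\bigr)\Bigr\}.
\]
Every sum is at least $d=\|uv\diamond f\|$, so we only need some sum to equal $d$ when $d<3r/2$. If $d<r$, take $y=u$. Otherwise fix a shortest path from $u$ to $v$ in $G-f$. Its edges weigh at most $M$, and $r/2\ge hM$, so at least $h$ of its vertices $y$ satisfy $r/2\le\|uy\diamond f\|<r$. Each of them also has $\|yv\diamond f\|\le d-r/2<r$, so its sum is $d$. The set $H$ misses all of them with probability at most $n^{-C}$. Now take a union bound over the queries.
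\end{proof}

\subsection{Combining the Two Cases}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Compute the distances and trees as in Section~\ref{sec:notation}. Build the oracle of Lemma~\ref{lem:short}, and make its query time constant by Theorem~\ref{thm:fast}. These two steps cost $\Ot(r_0n^\omega+r_0n^2)$.

While the current threshold $r$ is below $nM$, apply Lemma~\ref{lem:long} and then Theorem~\ref{thm:fast}, and discard the old oracle. There are $O(\log n)$ rounds, each costing $\Ot(n^3/h)$, and w.h.p.\ all of them succeed. At the end $r$ exceeds every finite answer, so the output $r$ means $\infty$. The total time is
\[
\Ot\bigl(n^{(3+\omega)/2}M+hMn^\omega+n^3/h\bigr)=\Ot\bigl(n^{(3+\omega)/2}M\bigr).\qedhere
\]
\end{proof}

\section{Proof of Theorem~\ref{thm:fast}}\label{sec:fast}

We begin by disposing of the truncation. For every ordered pair $u\ne v$, add two parallel edges of weight $r$ from $u$ to $v$. In the new graph, the distance from $u$ to $v$ is $\min\{\|uv\diamond f\|,r\}$ if an old edge $f$ fails, and $\min\{\|uv\|,r\}$ if a new edge or no edge fails. Thus $\caD$ and the given distances provide an exact DSO for the new graph. In each given tree, keep the vertices at distance less than $r$, and join every other vertex of $V$ directly to the root by a new edge. This gives shortest path trees of the new graph. An exact DSO for the new graph is an $r$-truncated DSO for the old one.

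So we may assume that $\caD$ is exact and that all its answers are finite, provided that we allow parallel edges. We work with the \emph{increase}
\[
\Delta(u,v,f)=\|uv\diamond f\|-\|uv\|\ \ge\ 0,
\]
which one query to $\caD$ determines. An edge $f$ with $\Delta(u,v,f)>0$ lies on every shortest path from $u$ to $v$.

\begin{lemma}[Exchange lemma]\label{lem:exchange}
Let $f$ be an edge on any shortest path $p$ from $u$ to $v$.
\begin{enumerate}[(i)]
\item If $t$ is a vertex of $p$ after $f$, then $\Delta(u,v,f)\le\Delta(u,t,f)$. Equality holds if some edge $g$ of $p$ between $f$ and $t$ has $\Delta(u,v,g)>\Delta(u,v,f)$.
\item If $s$ is a vertex of $p$ before $f$, then $\Delta(u,v,f)\le\Delta(s,v,f)$. Equality holds if some edge $g$ of $p$ between $s$ and $f$ has $\Delta(u,v,g)>\Delta(u,v,f)$.
\end{enumerate}
\end{lemma}

\begin{proof}
The part of $p$ from $t$ to $v$ avoids $f$, so $\|uv\diamond f\|\le\|ut\diamond f\|+\|tv\|$. Subtracting $\|uv\|=\|ut\|+\|tv\|$ gives the inequality in (i).

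Now let $g$ be as in (i), with head $y$. A shortest path from $u$ to $v$ in $G-f$ has length less than $\|uv\diamond g\|$, so it uses $g$ and visits $y$. Hence
\[
\|uv\diamond f\|\ \ge\ \|uy\diamond f\|+\|yv\|\ =\ \|uy\diamond f\|+\|yt\|+\|tv\|\ \ge\ \|ut\diamond f\|+\|tv\|,
\]
where the last step holds because the part of $p$ from $y$ to $t$ avoids $f$. This proves (i). Reversing all edges gives (ii).
\end{proof}

\subsection{The Preprocessing Algorithm}

\paragraph{Marks and windows.}
For each of the $2n$ trees and each integer $0\le i\le\log_2n$, divide the vertices into $2^i$ classes by their depth modulo $2^i$, where depth counts edges. Choose a smallest class, possibly empty, and call its vertices \emph{$i$-marked} in that tree. The \emph{$i$-window} of an $i$-marked vertex consists of the $2^{i+1}$ edges nearest to it on the tree path between it and the root, or of the whole path if that is shorter. At most $n/2^i$ vertices of a tree are $i$-marked, so their $i$-windows have total size at most $2n$.

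For $u,v\in V$, let $p_{uv}$ be the path from $u$ to $v$ in $\Tout(u)$, and let $q_{uv}$ be the one in $\Tin(v)$. Whenever they exist, define
\begin{align*}
t(u,v,i)&=\text{the last vertex of $p_{uv}$ that is $i$-marked in $\Tout(u)$},\\
s(u,v,j)&=\text{the first vertex of $q_{uv}$ that is $j$-marked in $\Tin(v)$}.
\end{align*}
These are nearest marked ancestors, so one traversal per tree and scale finds them all. We store them, together with the distances and a table of $\lfloor\log_2k\rfloor$ for $1\le k\le n$. For each tree we also store the parent edges, the depths, and the depth-first intervals that answer ancestor tests in $O(1)$ time.

\paragraph{The three tables.}
\begin{enumerate}[({Data} a)]
\item For all $u,i$ and each $i$-marked vertex $t$ of $\Tout(u)$: the array of values $\Delta(u,t,f)$, for $f$ in the $i$-window of $t$.
\item For all $v,j$ and each $j$-marked vertex $s$ of $\Tin(v)$: the array of values $\Delta(s,v,f)$, for $f$ in the $j$-window of $s$.
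\item For all $u,v,i,j$ such that $t=t(u,v,i)$ and $s=s(u,v,j)$ exist: the value
\[
Z(u,v,i,j)=\max_{g\in J}\Delta(u,v,g).
\]
Here $J$ consists of those edges in the $i$-window of $t$ in $\Tout(u)$ whose tail is at distance at least $\|us\|$ from $u$. We skip the entry if $J$ is empty. Otherwise $J$ is a subpath of $p_{uv}$ ending at $t$.
\end{enumerate}
(Data a) and (Data b) have $O(n^2\log n)$ entries, each costing one query. (Data c) has $O(n^2\log^2n)$ entries. Section~\ref{sec:datac} computes each of them with $O(\log n)$ queries and time, which gives the bounds in Theorem~\ref{thm:fast}.

\subsection{The Query Algorithm}

Given $(u,v,f)$, we check whether $f$ lies on both $p_{uv}$ and $q_{uv}$, using the parent edges and two ancestor tests. If it does not, we return $\|uv\|$.

Otherwise, let $k$ be the number of vertices after $f$ on $p_{uv}$, and let $\ell$ be the number of vertices before $f$ on $q_{uv}$. Put
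\[
i=\lfloor\log_2k\rfloor,\qquad j=\lfloor\log_2\ell\rfloor,\qquad t=t(u,v,i),\qquad s=s(u,v,j).
\]
The $k\ge2^i$ vertices after $f$ have consecutive depths in $\Tout(u)$, so one of them is $i$-marked. Thus $t$ exists and comes after $f$ on $p_{uv}$. As $k<2^{i+1}$, the $i$-window of $t$ contains $f$. Symmetrically, $s$ exists, comes before $f$ on $q_{uv}$, and has $f$ in its $j$-window. In particular, the tail of $f$ is at distance at least $\|us\|$ from $u$, so $f$ belongs to the set $J$ that defines $Z(u,v,i,j)$.

\begin{lemma}\label{lem:query}
$\Delta(u,v,f)=\min\{\Delta(u,t,f),\ \Delta(s,v,f),\ Z(u,v,i,j)\}$.
\end{lemma}

\begin{proof}
The first two terms are at least $\Delta(u,v,f)$ by Lemma~\ref{lem:exchange}, and so is the third because $f\in J$. If the third term equals $\Delta(u,v,f)$, we are done. Otherwise some $g\in J$ has $\Delta(u,v,g)>\Delta(u,v,f)$.
\begin{itemize}
\item Suppose $g$ comes after $f$ on $p_{uv}$. Then it lies between $f$ and $t$, and Lemma~\ref{lem:exchange}(i), applied to $p_{uv}$, gives $\Delta(u,v,f)=\Delta(u,t,f)$.
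\item Suppose $g$ comes before $f$ on $p_{uv}$. Since $\Delta(u,v,g)>0$, it also lies on $q_{uv}$. The distance from $u$ to the tail of $g$ is at least $\|us\|$, and is less than the distance from $u$ to the tail of $f$. Distances from $u$ increase strictly along $q_{uv}$, so $g$ lies between $s$ and $f$ on that path. Lemma~\ref{lem:exchange}(ii), applied to $q_{uv}$, gives $\Delta(u,v,f)=\Delta(s,v,f)$.\qedhere
\end{itemize}
\end{proof}

We read one entry from each table and return $\|uv\|$ plus their minimum. The numbers $k$ and $\ell$, and the positions of $f$ in the two windows, are differences of stored depths. The query therefore takes $O(1)$ time in the worst case, and does not use $\caD$.

\subsection{Computing (Data c)}\label{sec:datac}

After linear-time preprocessing of an array, the position of a maximum in any subarray can be found in $O(1)$ time~\cite{BF}. We preprocess every array of (Data a) in this way.

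Fix an entry $Z(u,v,i,j)$, with its vertex $t$ and subpath $J$. We locate $J$ in the window of $t$ by binary search on the distance from $u$. Starting from $K=J$, we repeat the following step while $K$ has at least two edges. Split $K$ as evenly as possible into an earlier half $K_1$ and a later half $K_2$. Find an edge $e\in K_1$ that maximizes the stored value $\Delta(u,t,e)$, and query $\Delta(u,v,e)$.
\begin{itemize}
\item If $\Delta(u,v,e)=\Delta(u,t,e)$, continue with $K=K_2$. By the inequality in Lemma~\ref{lem:exchange}(i), every $g\in K_1$ has $\Delta(u,v,g)\le\Delta(u,t,g)\le\Delta(u,t,e)=\Delta(u,v,e)$.
\item Otherwise, continue with $K=K_1$. Every $g\in K_2$ lies between $e$ and $t$, so the equality condition in Lemma~\ref{lem:exchange}(i) forces $\Delta(u,v,g)\le\Delta(u,v,e)$.
\end{itemize}
When a single edge remains, we query it too. Each discarded edge has an increase no larger than that of some queried edge, and all queried edges lie in $J$. Hence the largest queried value is $Z(u,v,i,j)$. The search takes $O(\log n)$ queries and time. This completes the proof of Theorem~\ref{thm:fast}, and hence of Theorem~\ref{thm:main}.\qed

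\section{Open Questions}

In addition to the theorem reproved here, Ren \cite[Section~4]{Ren} shows how to report the replacement paths themselves, using more space. The oracle of Lemma~\ref{lem:short} gives only their lengths, as does that of~\cite{GR}. Is there an equally short construction that reports paths?

The faster oracles of \cite{GR,KS} use the same reduction to constant query time, so Theorem~\ref{thm:fast} can serve there too. Their starting oracles still rely on substantial computer algebra. Can their running times be reached by an argument as elementary as Lemma~\ref{lem:short}?

\end{document}
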